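\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pf}{\noindent{\bf Proof. }}

\begin{document}
\title[NECKLACE RINGS AND LOGARITHMIC FUNCTIONS BY COUNTING]
{NECKLACE RINGS AND LOGARITHMIC FUNCTIONS BY COUNTING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Oh's theorems on logarithmic functions of graded Lie
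superalgebras with a group action. Over the Grothendieck algebra the theorem
follows from a count of eigenvalues on the enveloping algebra, for every
group. Over the Green algebra, the theorem on free Lie superalgebras then
follows from a spanning argument and a count of dimensions. The Green algebra
statement for arbitrary Lie superalgebras is false without a further
hypothesis; we give a counterexample and prove it in the semisimple case.
We also derive the Teichm\"uller isomorphism between Witt--Burnside rings and
necklace rings from a count of fixed points.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group, $K$ a field, and $V$ a graded $KG$-module. The free Lie
algebra $\fL(V)$ is again a graded $KG$-module, and one would like to compute
its class from that of $V$. Bryant \cite{B} discovered that the passage from
$V$ to $\fL(V)$ behaves like a logarithm: there is a unique
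\emph{logarithmic function} $\cD$ on power series over the Green algebra
$\G_K(G)$ such that
\begin{equation}\label{free}
[\fL(V)]=\cD([V]).
\end{equation}
For finite $G$ he also determined the corresponding function over the
Grothendieck algebra $\overline\G_K(G)$.

Oh \cite{O} extended this theory to Lie superalgebras graded by a semigroup.
He states three main theorems. Theorem 4.11 of \cite{O} is
Eq.~\eqref{free} for free Lie superalgebras, and its proof rests on Lazard's
elimination theorem. Theorem 4.15 says that, for finite $G$, an explicit
function $\overline\cD=\omega\circ\Log$ is the only logarithmic function with
\begin{equation}\label{general}
\overline\fL=\overline\cD\bigl(\overline{H(\fL)}\bigr)
\end{equation}
for all graded Lie superalgebras $\fL$, where $H(\fL)$ is the alternating sum
of the homology. Its proof uses a Koszul resolution, the homology of free Lie
superalgebras, and Wilkerson's theorem applied to Brauer characters.
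Theorem 4.7 asserts Eq.~\eqref{general} in the Green algebra whenever that
algebra is a special $\lambda$-ring.

In this paper we obtain the first two of these results from a single
identity, Eq.~\eqref{key}, which is read off from the eigenvalues of a group
element on the enveloping algebra of $\fL$. It gives Eq.~\eqref{general} for
every group, with none of the three tools just listed (Theorem
\ref{grothendieck}). The case of the trivial group then replaces the
substantial half of Lazard's theorem, namely the freeness of the eliminated
ideal. Only a spanning argument remains, and Eq.~\eqref{free} follows by
induction on one integer (Theorem \ref{green}). The third statement cannot be
proved as printed, since a four-dimensional Lie algebra violates it (Example
\ref{counter}). We prove it when all finite-dimensional $KG$-modules are
semisimple, and for free Lie superalgebras in characteristic zero
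(Proposition \ref{explicit}).

The other topic of \cite{O} is the necklace ring, which goes back to
Metropolis and Rota \cite{MR}. Theorem 3.3 of \cite{O} identifies the
necklace ring of a profinite group over a special $\lambda$-ring with the
Witt--Burnside ring of Dress and Siebeneicher \cite{DS}. The proof there
quotes bijectivity and the torsion-free case from \cite{O1}. We prove the
whole statement from the definitions, without the calculus of inductions and
restrictions (Theorem \ref{teich}).

Several ideas below are borrowed. Computing a Lie algebra from its enveloping
algebra is the classical route to Witt's formula \cite[Ch.~II, \S3]{Bo}; for
super and equivariant forms see \cite{KK,P} and \cite[Theorem 5.4]{BS}.
Lemma \ref{basis}, and the plan of splitting off summands of $V$, come from
Bryant \cite{B}. The module $M$ of Lemma \ref{split} is Lazard's
\cite[Ch.~II, \S2.9]{Bo}, and proving independence by counting a spanning set
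is a familiar device for free Lie algebras. Fixed points of $G$-sets of
functions are the method of \cite{DS}, with weights in \cite{O1,E}, and free
$\lambda$-rings are used for a similar purpose in \cite{O2}. What is offered
here is the shorter route through these ideas, together with the correction.

The paper has the following plan. Section 2 lists the classical facts that we
use. Section 3 treats necklace rings and is independent of what follows it.
Section 4 proves the main theorems on logarithmic functions, and Section 5
deals with explicit formulas.

\section{PRELIMINARIES}

\subsection{Special $\lambda$-rings}\label{lambda}
We need three standard facts \cite{Kn}. The Adams operations of a special
$\lambda$-ring $R$ are ring endomorphisms with $\Psi^k\Psi^l=\Psi^{kl}$.
Each $r\in R$ defines a ring homomorphism $f\mapsto f(r)$ from the integral
symmetric functions in $x_1,x_2,\dots$ to $R$, which sends the elementary
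function $e_k$ to $\lambda^k(r)$ and carries the substitution
$x_i\mapsto x_i^k$ to $\Psi^k$. Finally, free special $\lambda$-rings are
polynomial rings over $\Z$, so $R$ is a quotient of a torsion-free special
$\lambda$-ring.

\subsection{Green algebras and Grothendieck algebras}\label{characters}
The Green algebra $\G_K(G)$ is the $\C$-algebra spanned by the classes $[V]$
of finite-dimensional $KG$-modules, with operations given by $\oplus$ and
$\otimes$. By the Krull--Schmidt theorem the indecomposable modules form a
basis. Making the classes additive on short exact sequences gives the
Grothendieck algebra $\overline\G_K(G)$, where the class of $V$ is written
$\overline V$ and the simple modules form a basis.

Let $\hat K$ be an algebraic closure of $K$. For $g\in G$ define an algebra
homomorphism into the group algebra of $\hat K^\times$ by
\[
\chi_g:\overline\G_K(G)\to\C[\hat K^\times],\qquad
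\overline V\mapsto\sum_z\langle z\rangle ,
\]
where $z$ runs through the eigenvalues of $g$ on $V$, with multiplicity.
The Brauer--Nesbitt theorem \cite[\S20, no.~6]{Bo8} states that two modules on
which every $g$ has the same characteristic polynomial have the same
composition factors. So the $\chi_g$ are jointly injective on integral
combinations of simple modules. As they are given by integer matrices, they
are jointly injective on $\overline\G_K(G)$.

The Adams operations are defined by
\begin{equation}\label{adams}
\sum_{k\ge1}\Psi^k(\overline V)\frac{t^k}{k}
=-\log\sum_{j\ge0}\overline{\Lambda^jV}\,(-t)^j .
\end{equation}
The map $\chi_g$ sends the right side to $-\log\prod_z(1-\langle z\rangle t)$,
so $\chi_g(\Psi^k\overline V)=\chi_{g^k}(\overline V)$. Hence the $\Psi^k$ are
well-defined linear operators on $\overline\G_K(G)$, with $\Psi^1=\mathrm{id}$
and $\Psi^k\Psi^l=\Psi^{kl}$.

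\subsection{Lie superalgebras}
As in \cite{O}, we assume $\operatorname{char}K\ne2$, and in characteristic
$3$ we require $[x,[x,x]]=0$ for odd $x$. The Poincar\'e--Birkhoff--Witt
theorem (\cite[Ch.~3]{BMPZ}, \cite[Ch.~8]{N}) states that the enveloping
algebra $\cU(\fL)$, with its usual filtration, satisfies
\begin{equation}\label{pbw}
\operatorname{gr}\cU(\fL)\cong S(\fL_{\bar0})\otimes\Lambda(\fL_{\bar1})
\end{equation}
naturally in $\fL$. For the free Lie superalgebra $\fL(V)$, the universal
properties show that $\cU(\fL(V))$ is the tensor algebra $T(V)$.
The arguments below also apply to ordinary Lie algebras over any field, on
omitting the odd degrees.

\section{NECKLACE RINGS}

\subsection{Definitions}
In this section $G$ is profinite and $R$ is a special $\lambda$-ring. The
letters $U,V,W,Z$ denote open subgroups, and indices run over their conjugacy
classes. Let $m(U,V)$ be the number of points of $G/V$ fixed by $U$. It is
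nonzero exactly when $V$ contains a conjugate of $U$, which for given $U$
happens for finitely many $V$. In that case put $(V:U)=(G:U)/(G:V)$. Terms
with $m(U,V)=0$ are omitted from all sums.

The \emph{Witt--Burnside ring} $\mathbb W_G(R)$ of \cite{DS} is the set
$\prod_VR$, with the unique functorial ring structure for which all the maps
\[
\Phi_U(a)=\sum_Vm(U,V)\,a_V^{(V:U)}
\]
are ring homomorphisms. The \emph{necklace ring} $Nr_G(R)$ is the same set
with componentwise addition and the product
\[
(bc)_Z=\sum_{V,W}n_{V,W}^Z\,\Psi^{(V:Z)}(b_V)\,\Psi^{(W:Z)}(c_W),
\]
where $n_{V,W}^Z$ is the number of orbits of type $G/Z$ in $G/V\times G/W$.

Let $Y_V$ be the set of locally constant maps $h:gV\to\{x_1,x_2,\dots\}$,
where $gV$ ranges over $G/V$. The group $G$ acts on $Y_V$ by left translation,
with open stabilizers $G_h\le gVg^{-1}$. If $U\le G_h$, then $h$ is constant on
each of the $(V:U)$ cosets $Uy\subseteq gV$. Let $\wt_U(h)$ be the product of
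these $(V:U)$ values, and put $\wt(h)=\wt_{G_h}(h)$. Then $\wt$ is constant on
orbits, and $\wt_U(h)=\wt(h)^{(G_h:U)}$. The sum of $\wt$ over the orbits of
type $G/W$ in $Y_V$ is an integral symmetric function $N_{V,W}$. The
\emph{Teichm\"uller map} is
\[
\tau_R:\mathbb W_G(R)\to Nr_G(R),\qquad \tau_R(a)_W=\sum_VN_{V,W}(a_V).
\]
This is the map $\sum_V\operatorname{Ind}_V^G\tau_R^V(a_V)$ of \cite{O},
because $Y_V$ is induced from the $V$-set of locally constant maps on $V$.

\subsection{The Teichm\"uller isomorphism}

\begin{thm}\label{teich}
The map $\tau_R$ is a ring isomorphism for every special $\lambda$-ring $R$.
\end{thm}

\pf
We have $N_{V,W}=0$ unless $V$ contains a conjugate of $W$. Also
$N_{W,W}=e_1$, since only constant maps contribute. Thus $\tau_R(a)_W-a_W$
depends only on components $a_V$ with $(G:V)<(G:W)$, and $\tau_R$ is bijective
by recursion on the index.

Put $\varphi_U(b)=\sum_Wm(U,W)\Psi^{(W:U)}(b_W)$. This map is additive. It is
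multiplicative because $\Psi^{(Z:U)}\Psi^{(V:Z)}=\Psi^{(V:U)}$ and
$\sum_Zn_{V,W}^Z\,m(U,Z)=m(U,V)m(U,W)$.

Now sum $\wt_U$ over the points of $Y_V$ fixed by $U$. Such a point consists
of a fixed coset $gV$ and a free choice of $(V:U)$ letters. On the other hand,
an orbit of type $G/W$ has $m(U,W)$ fixed points, each contributing
$\wt(h)^{(W:U)}$. Therefore
\[
m(U,V)\,e_1^{(V:U)}=\sum_Wm(U,W)\,\Psi^{(W:U)}(N_{V,W}).
\]
Evaluating at $a_V$ and summing over $V$ gives $\Phi_U=\varphi_U\circ\tau_R$.

If $R$ is torsion-free, the $\varphi_U$ are jointly injective: for $U$ of
least index with $b_U\ne0$ we have $\varphi_U(b)=m(U,U)b_U\ne0$. So $\tau_R$
preserves sums and products in this case. The general case follows by writing
$R$ as a quotient of a torsion-free special $\lambda$-ring, since $\tau$ and
the operations of both rings commute with $\lambda$-homomorphisms.
\qed

\section{LOGARITHMIC FUNCTIONS OF GRADED LIE SUPERALGEBRAS}

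\subsection{Definitions}
Let $\G$ be a subsemigroup of $\Z^r$ in which each element has only finitely
many expressions as a sum. Fix a \emph{height} $\hgt:\G\to\Z_{>0}$ with finite
fibres and with $\hgt(\alpha+\beta)>\hgt(\alpha)$. When $\G$ lies in the
positive cone one takes the sum of the coordinates, as in \cite{O}. In general
one may enumerate $\G$ so that every element follows its summands.

Put $\Delta=\G\times\Z_2$. An element $\gamma=(\alpha,a)$ has height
$\hgt(\alpha)$ and parity $|\gamma|=a$. For a commutative $\C$-algebra $R$, let
$\fm=R[[\Delta]]$ consist of all series $\sum r_\gamma e^\gamma$, with
$e^\gamma e^\delta=e^{\gamma+\delta}$. We adjoin a constant term when needed.
Write $E^\gamma=(-1)^{|\gamma|}e^\gamma$, and let $\fm_n$ be the ideal of series
supported in heights $\ge n$. Note that $\fm\,\fm_n\subseteq\fm_{n+1}$.

\begin{df}
A function $L:\fm\to\fm$ is \emph{logarithmic} if $L(\fm_n)\subseteq\fm_n$ for
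all $n$, and if for all $f,f'\in\fm$ and $c\in\C$
\[
L(f+f'-ff')=L(f)+L(f'),\qquad L\bigl(1-(1-f)^c\bigr)=cL(f).
\]
\end{df}

The function $\Log f=-\log(1-f)$ is logarithmic and maps each $\fm_n$
bijectively onto itself. Hence the logarithmic functions are exactly the
composites $F\circ\Log$ in which $F$ is $\C$-linear and preserves every
$\fm_n$.

\begin{lem}[cf.\ \cite{B}]\label{basis}
Let $(b_i)$ be a basis of $R$. Suppose that
$u_{i,\gamma},v_{i,\gamma}\in\fm_{\hgt\gamma}$ and
$u_{i,\gamma}\equiv b_ie^\gamma \pmod{\fm_{\hgt\gamma+1}}$ for all $i$ and
$\gamma$. Then exactly one logarithmic function sends every $u_{i,\gamma}$ to
$v_{i,\gamma}$.
\end{lem}

\pf
The series $\Log u_{i,\gamma}$ satisfies the same congruence as
$u_{i,\gamma}$. So those with $k\le\hgt\gamma<n$ form a basis of
$\fm_k/\fm_n$. The rule $\Log u_{i,\gamma}\mapsto v_{i,\gamma}$ therefore
defines a unique filtration-preserving linear map on each $\fm/\fm_n$, and $F$
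is the inverse limit of these maps.
\qed

\medskip
From now on $G$ is any group. A \emph{graded module} is a $\Delta$-graded
$KG$-module $V$ with finite-dimensional components. Its classes are
$[V]=\sum[V_\gamma]e^\gamma$ and $\overline V=\sum\overline{V_\gamma}\,e^\gamma$.
If $I$ is a finite-dimensional module, $I(\gamma)$ denotes $I$ placed in degree
$\gamma$. A \emph{graded Lie superalgebra} is a graded module with a
$G$-equivariant Lie superbracket that respects the grading. We set
\[
H_k(\fL)=\operatorname{Tor}_k^{\cU(\fL)}(K,K),\qquad
\overline{H(\fL)}=\sum_{k\ge1}(-1)^{k+1}\overline{H_k(\fL)},
\]
and define $[H(\fL)]$ in the same way.

\subsection{The class of the enveloping algebra}
Take $R=\overline\G_K(G)$ and define
\[
P_k\Bigl(\sum r_\gamma E^\gamma\Bigr)=\sum\Psi^k(r_\gamma)E^{k\gamma},\qquad
\eta=\sum_{k\ge1}\frac{P_k}{k},\qquad
\omega=\sum_{k\ge1}\frac{\mu(k)}{k}P_k .
\]
The operators $\eta$ and $\omega$ are linear and preserve each $\fm_n$. Since
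$P_1=\mathrm{id}$ and $P_kP_l=P_{kl}$, M\"obius inversion gives
$\omega\eta=\mathrm{id}$.

\begin{prop}\label{envelope}
For every graded Lie superalgebra $\fL$,
\begin{equation}\label{key}
\overline\fL=\omega\bigl(\log\overline{\cU(\fL)}\bigr).
\end{equation}
\end{prop}

\pf
Fix $g\in G$, and let $z$ run through its eigenvalues on $\fL_\gamma$. By
Eq.~\eqref{pbw}, $\chi_g(\overline{\cU(\fL)})$ is a product with one factor for
each pair $(\gamma,z)$. That factor is $(1-\langle z\rangle E^\gamma)^{-1}$ for
even $\gamma$, and $1+\langle z\rangle e^\gamma=1-\langle z\rangle E^\gamma$ for
odd $\gamma$. Hence
\[
\chi_g\bigl(\log\overline{\cU(\fL)}\bigr)
=\sum_{\gamma,z}(-1)^{|\gamma|}\sum_{k\ge1}\frac{\langle z^k\rangle}{k}E^{k\gamma}
=\chi_g\bigl(\eta(\overline\fL)\bigr).
\]
As $g$ is arbitrary, $\log\overline{\cU(\fL)}=\eta(\overline\fL)$. Now apply
$\omega$.
\qed

\subsection{Main results}

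\begin{thm}\label{grothendieck}
The function $\overline\cD=\omega\circ\Log$ is the unique logarithmic function
on $\overline\G_K(G)[[\Delta]]$ such that
$\overline\fL=\overline\cD(\overline{H(\fL)})$ for every graded Lie
superalgebra $\fL$. It is also the unique one such that
$\overline{\fL(V)}=\overline\cD(\overline V)$ for every graded module $V$.
\end{thm}

\pf
Let $\cU_+$ be the augmentation ideal of $\cU(\fL)$. The reduced bar complex,
with terms $\cU_+^{\otimes k}$, computes $H_*(\fL)$ and is finite-dimensional
in each degree. Its Euler characteristic is
\begin{equation}\label{euler}
1-\overline{H(\fL)}=\sum_{k\ge0}\bigl(-\overline{\cU_+}\bigr)^k
=\overline{\cU(\fL)}^{\,-1}.
\end{equation}
Likewise $1-\overline V=\overline{T(V)}^{\,-1}$. So both formulas are
instances of Eq.~\eqref{key}.

For uniqueness, let $I$ run through the simple modules and regard $I(\gamma)$
as an abelian Lie superalgebra. By Eq.~\eqref{euler},
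$\overline{H(I(\gamma))}\equiv\overline I e^\gamma\pmod{\fm_{\hgt\gamma+1}}$.
Lemma \ref{basis} shows that a logarithmic function is determined by its
values on these series, and also by its values on the series
$\overline{I(\gamma)}$.
\qed

\begin{rem}
One may instead define homology by the complex
$\Lambda(\fL_{\bar0})\otimes S(\fL_{\bar1})$, which is the one computed with in
\cite{O}. Under $\chi_g$, its Euler characteristic is the reciprocal of the
product in the proof of Proposition \ref{envelope}. Thus Eq.~\eqref{euler} and
the theorem hold for that definition too, whether or not the complex comes
from a resolution.
\end{rem}

For the trivial group, $\overline V$ is the series
$\dim V=\sum(\dim V_\gamma)e^\gamma$. So Theorem \ref{grothendieck} provides a
logarithmic function $\cD_0$ with $\dim\fL(V)=\cD_0(\dim V)$. This is all that
we need to pass to the Green algebra.

\begin{lem}\label{split}
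Let $V=A\oplus B$ be a direct sum of graded modules, and put
$M=T(A)\otimes B$. Then
\[
[V]=[A]+[M]-[A][M]\qquad\text{and}\qquad[\fL(V)]=[\fL(A)]+[\fL(M)].
\]
\end{lem}

\pf
The first identity holds because $[M]=(1-[A])^{-1}[B]$. The rule
\[
a_1\otimes\dots\otimes a_k\otimes b\mapsto[a_1,[a_2,\dots,[a_k,b]\dots]]
\qquad(k\ge0)
\]
extends to a $G$-equivariant graded homomorphism $\fL(M)\to\fL(V)$. Its image
$N$ contains $B$. It is stable under $\operatorname{ad}A$, because the span of
its generators is. The normalizer of $N$ thus contains $V$, so $N$ is an ideal,
and $\fL(V)/N$ is generated by $A$. Hence the map of graded modules
\[
\fL(A)\oplus\fL(M)\to\fL(V)
\]
is onto. By the first identity, $\cD_0(\dim A)+\cD_0(\dim M)=\cD_0(\dim V)$.
The two sides therefore have the same dimension in each degree, and the map is
an isomorphism.
\qed

\begin{thm}\label{green}
There is a unique logarithmic function $\cD$ on $\G_K(G)[[\Delta]]$ such that
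$[\fL(V)]=\cD([V])$ for every graded module $V$.
\end{thm}

\pf
By Lemma \ref{basis}, exactly one logarithmic function $\cD$ satisfies the
identity for all $V=I(\gamma)$ with $I$ indecomposable. Fix $n$, and let $d(V)$
be the total dimension of $\fL(V)$ in heights $<n$. We prove
$\cD([V])\equiv[\fL(V)]\pmod{\fm_n}$ by induction on $d(V)$.

If $V$ vanishes in heights $<n$, both sides lie in $\fm_n$. Otherwise write
$V=A\oplus B$, where $A=I(\gamma)$ is indecomposable and $\hgt\gamma<n$. With
$M$ as in Lemma \ref{split}, we have $d(M)=d(V)-d(A)<d(V)$. Hence, modulo
$\fm_n$,
\[
\cD([V])=\cD([A])+\cD([M])\equiv[\fL(A)]+[\fL(M)]=[\fL(V)].
\]
Since $n$ is arbitrary, the theorem follows.
\qed

\section{APPLICATIONS}

\subsection{Homogeneous components}
Comparing coefficients in Theorem \ref{grothendieck} gives the closed formula
of \cite[Corollary 4.16]{O}, now for every group.

\begin{cor}
If $\Log\overline{H(\fL)}=\sum_\delta W_\delta E^\delta$, then
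\[
(-1)^{|\gamma|}\,\overline{\fL_\gamma}
=\sum_{d\ge1,\ d\delta=\gamma}\frac{\mu(d)}{d}\,\Psi^d(W_\delta).
\]
\end{cor}

\subsection{The explicit formula in the Green algebra}
Eq.~\eqref{adams} also defines linear operators $\Psi^k$ on $\G_K(G)$, and
hence a logarithmic function $\omega\circ\Log$ on $\G_K(G)[[\Delta]]$.

\begin{prop}\label{explicit}\hfill

{\rm (a)} Suppose that all finite-dimensional $KG$-modules are semisimple, for
instance that $G$ is finite and $|G|\ne0$ in $K$. Then $\omega\circ\Log$ is the
unique logarithmic function that sends $[H(\fL)]$ to $[\fL]$ for every graded
Lie superalgebra $\fL$.

{\rm (b)} If $\operatorname{char}K=0$ and $G$ is arbitrary, the function $\cD$
of Theorem \ref{green} is $\omega\circ\Log$.
\end{prop}

\pf
(a) Here $\G_K(G)=\overline\G_K(G)$, so this is Theorem \ref{grothendieck}.

(b) By Lemma \ref{basis} it suffices to show that
$[\fL(I(\gamma))]=\omega(\Log[I(\gamma)])$. By restriction we may take
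$G=GL(I)$. The coefficients of both sides are then combinations of polynomial
representations, and they agree in the Grothendieck algebra by Theorem
\ref{grothendieck}. Polynomial representations are semisimple in
characteristic zero, so the coefficients agree in the Green algebra.
\qed

\medskip
Theorem 4.7 of \cite{O} asserts the conclusion of (a) assuming only that
$\G_K(G)$ is a special $\lambda$-ring. That is not enough, because the
Euler--Poincar\'e principle fails in the Green algebra.

\begin{exm}\label{counter}\rm
Let $K=\C$, let $G=\langle g\rangle$ be infinite cyclic, and let
$\G=\Z_{>0}$, with $q=e^{(1,\bar0)}$. The algebra $\G_\C(G)$ is special: the
required identities for modules $V,W$ are restricted from identities between
polynomial representations of $GL(V)\times GL(W)$, which are semisimple.

Let $\fL$ be the Lie algebra with basis $x,y,z$ in degree $1$ and $c$ in degree
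$2$, in which $[y,z]=c$ and both $x$ and $c$ are central. Let $g$ send $y$ to
$y+x$ and fix $x,z,c$. Then $[\Lambda^2\fL_1]=[J]+1$, where $J$ is the
unipotent Jordan block of size two. The only homology in degree $1$ is
$H_1=\fL_1$. The only homology in degree $2$ is the kernel of the bracket
$\Lambda^2\fL_1\to\fL_2$, which is the trivial module spanned by $x\wedge y$ and
$x\wedge z$. Thus $[H(\fL)]=[\fL_1]q-2q^2+\cdots$, and the coefficient of $q^2$
in $\omega(\Log[H(\fL)])$ is
\[
-2+\tfrac12\bigl([\fL_1]^2-\Psi^2[\fL_1]\bigr)=-2+[\Lambda^2\fL_1]=[J]-1 .
\]
This differs from $[\fL_2]=1$, since $J$ is indecomposable.
\end{exm}

\begin{rem}
Theorems 4.7 and 4.15 of \cite{O} add that $\omega$ commutes with $\Log$. This
clause must be deleted. Already for the trivial group,
$\omega(\Log q)=q$, whereas $\Log(\omega(q))=q-\frac12q^3+\cdots$.
\end{rem}

\end{document}
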